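\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cut}{cut}
\newcommand{\eps}{\varepsilon}

\title{Balanced Interval Coloring by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Antoniadis, Hüffner, Lenzner, Moldenhauer, and Souza proved that any $n$
intervals can be colored with $k$ colors so that, at every point, the
color counts are within one of each other. They find such a coloring in
$O(n\log n+kn\log k)$ time, through two reductions and a fast algorithm
for bipartite edge coloring.

We give a short proof that uses no external result other than sorting.
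It colors the two ends of each interval independently, which makes
balance easy to achieve, and then reunites them by repeating a single
operation: two-coloring a union of two matchings. The running time drops
to $O(n\log n)$ for every~$k$.
\end{abstract}

\section{Introduction}

Suppose that $n$ tasks, each running during a fixed period of time, are
to be placed on $k$ servers, and that at no moment should one server run
two tasks more than another. In the language of colorings, let
$\mathcal I$ be a family of $n$ closed intervals on the real line. Given
a coloring of $\mathcal I$ with colors $1,\dots,k$, write $c_i(x)$ for
the number of intervals of color $i$ that cover the point $x$. The
coloring is \emph{balanced} if
\[
  |c_i(x)-c_j(x)|\le 1
  \qquad\text{for all points $x$ and all colors $i,j$.}
\]
The main theorem of Antoniadis et al.~\cite{AHLMS} states that a
balanced $k$-coloring always exists and can be computed in
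$O(n\log n+kn\log k)$ time. We address two questions about it:
\begin{enumerate}[(i)]
\item Does the theorem, including its time bound, have a short proof
  from first principles?
\item Must the time bound grow with $k$?
\end{enumerate}

Two proofs are given in~\cite{AHLMS}. The first concerns existence only
and invokes de Werra's theorem~\cite{Wer71} on totally unimodular
hypergraphs. The second yields the time bound. It sweeps the line and
creates constraints of three forms on the input intervals and on $O(kn)$
virtual ones. One lemma shows that the constraints enforce balance, and
another that they describe an edge coloring problem in a bipartite
multigraph. That problem is solved by K\H{o}nig's theorem and the
algorithm of Cole, Ost, and Schirra~\cite{COS01}. The data structures
of~\cite{COS01} can be avoided, within the same bound, by substituting
Takabatake's algorithm~\cite{Tak05}, but both reductions and a complete
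edge coloring algorithm are still needed. We know of no simpler earlier
proof of the full statement.

Several of our ingredients have precedents. The halving step
(Lemma~\ref{lem:halve}) extends the two-color argument of~\cite{AHLMS},
which also pairs up consecutive start- and endpoints. It plays the role
that Euler partitions have in edge coloring since Gabow~\cite{Gab76}.
Starting from a flawed solution and repeatedly keeping the half with
fewer flaws is the idea of Alon's matching algorithm~\cite{Alo03}; see
also Makino, Takabatake, and Fujishige~\cite{MTF02}. Kapoor and
Rizzi~\cite{KR00} alternately halve and merge regular subgraphs. Reusing
finished color classes to reach a power of two is likewise a known device
in edge coloring~\cite{GK82,CH82}. Finally, the split that we take from
Lemma~\ref{lem:split} could also be obtained from general flow rounding
algorithms~\cite{KP15}.

\subparagraph{Our Contributions.}
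\begin{enumerate}[(i)]
\item We allow the start- and endpoint of an interval to have different
  colors for a while. Balance then comes from counting modulo $k$, and
  each halving step reunites at least half of the separated intervals.
  The proof works on the $2n$ given start- and endpoints throughout. It
  needs no virtual intervals, no total unimodularity, and no theorem on
  flows, matchings, or edge colorings.
\item The same proof removes $k$ from the running time.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $k\ge1$, every family of $n$ intervals has a balanced
$k$-coloring, and a deterministic algorithm finds one in $O(n\log n)$
time. The implied constant does not depend on~$k$.
\end{theorem}

\section{Interval Colorings}

We first color start- and endpoints separately, then describe the halving
step, and finally derive Theorem~\ref{thm:main}. We assume $k\le n$,
since otherwise each interval can have its own color.

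\subsection{Coloring the Events}

As in~\cite{AHLMS}, the start- and endpoints are called \emph{events}.
Sort them from left to right, placing startpoints before endpoints in
case of a tie, and identify them in this order with $E=\{1,\dots,2n\}$.
Put $\eps(e)=+1$ for a startpoint and $\eps(e)=-1$ for an endpoint. For
$S\subseteq E$ and $0\le t\le 2n$, define
\[
  d_S(t)=\sum_{e\in S,\ e\le t}\eps(e),
  \qquad\text{and let}\qquad
  q(t)=\lfloor d_E(t)/k\rfloor .
\]
For an integer $j\ge0$, we call $S$ a \emph{$j$-share} if it carries the
right load for $j$ colors, that is, if
\[
  j\,q(t)\ \le\ d_S(t)\ \le\ j\,(q(t)+1)\qquad\text{for all }t.
\]
The disjoint union of an $i$-share and a $j$-share is an $(i+j)$-share.
We say that $S$ \emph{cuts} an interval if it contains exactly one of its
two events, and write $\cut(S)$ for the number of intervals that it cuts.
Thus $\cut(S)=\cut(E\setminus S)\le n$. If $\cut(S)=0$, we call $S$
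\emph{whole}.

It suffices to partition $E$ into $k$ whole $1$-shares $S_1,\dots,S_k$
(parts may be empty). Indeed, give an interval color $i$ if its events
lie in $S_i$. For any point $x$, the startpoints at or left of $x$ and
the endpoints strictly left of $x$ form an initial segment
$\{1,\dots,t\}$ of $E$. Hence $c_i(x)=d_{S_i}(t)\in\{q(t),q(t)+1\}$ for
every $i$.

If the shares need not be whole, one scan produces them.

\begin{lemma}\label{lem:start}
The set $E$ can be partitioned into $k$ $1$-shares in $O(n)$ time.
\end{lemma}

\begin{proof}
The function $d_E$ starts at $0$, is nonnegative, and moves in steps of
$\pm1$. An event has \emph{level} $h$ if it moves $d_E$ from $h-1$ to $h$
or from $h$ to $h-1$. The events of level $h$ alternate between up and
down, so their signs up to $t$ sum to $1$ if $d_E(t)\ge h$, and to $0$
otherwise. Let $S_i$ consist of the events whose level is $i$ modulo $k$.
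Then $d_{S_i}(t)$ counts the numbers among $1,\dots,d_E(t)$ that are $i$
modulo $k$, and there are $q(t)$ or $q(t)+1$ of these.
\end{proof}

\subsection{Algorithm for Two Colors}

The next lemma is the only recoloring operation that we use. Sets of
events are stored as sorted lists. Each event records the set it is in
and points to the other event of its interval.

\begin{lemma}[Halving]\label{lem:halve}
A $2j$-share $S$ can be partitioned in $O(|S|+1)$ time into two
$j$-shares $S^+$ and $S^-$ with $\cut(S^+)+\cut(S^-)=\cut(S)$.
\end{lemma}

\begin{proof}
Consider two matchings on $S$. One joins the first event of $S$ to the
second, the third to the fourth, and so on, leaving the last event
unmatched if $|S|$ is odd. The other joins two events of $S$ whenever
they belong to the same interval. Every cycle in their union alternates
between the two matchings, so the union is bipartite. A graph search
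therefore finds, in linear time, signs $\sigma\colon S\to\{+1,-1\}$ that
are opposite across every edge. Put
\[
  S^+=\{e\in S:\sigma(e)=\eps(e)\},\qquad
  S^-=\{e\in S:\sigma(e)=-\eps(e)\}.
\]
If both events of an interval lie in $S$, they differ in both $\sigma$
and $\eps$, so they go to the same half. An interval with exactly one
event in $S$ is cut by exactly one half. This proves the formula for
$\cut$. Moreover,
\[
  d_{S^+}(t)-d_{S^-}(t)=\sum_{e\in S,\ e\le t}\sigma(e)\ \in\ \{-1,0,1\},
\]
because the first matching cancels all terms except possibly the last.
So $d_{S^+}(t)$ and $d_{S^-}(t)$ are obtained by rounding $d_S(t)/2$ up
or down. As $d_S(t)/2$ lies between the integers $j\,q(t)$ and
$j\,(q(t)+1)$, so do they.
\end{proof}

In particular, the halves of a whole share are whole. For $k=2$, halving
$E$ solves the problem.

We remark that existence for every $k$ already follows. Start with the
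partition of Lemma~\ref{lem:start}. While some interval has its events in
two different parts, merge these parts and halve the result. This
reunites the interval and separates none that was united, so the process
stops after at most $n$ steps.

\subsection{Algorithm for $k$ Colors}

To be faster, we keep only two shares and reunite many intervals at once.

\begin{lemma}\label{lem:split}
Let $a,b,s\ge0$ be integers with $a+b=k$. In $O((s+1)n)$ time, $E$ can be
partitioned into an $a$-share $A$ and a $b$-share $B$ with
$\cut(A)=\cut(B)\le n/2^s$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all pairs $(a,b)$ simultaneously. For $s=0$,
let $A$ be the union of $a$ of the parts from Lemma~\ref{lem:start}, and
$B$ the union of the others.

Let $s\ge1$, and assume by symmetry that $a\le b$. By induction,
partition $E$ into a $2a$-share $X$ and a $(b-a)$-share $Y$ with
$\cut(X)\le n/2^{s-1}$. Halve $X$, and let $A$ be a half with the smaller
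value of $\cut$. Then $A$ is an $a$-share with $\cut(A)\le n/2^s$. Its
complement $B$ consists of $Y$ and the other half, and so is a $b$-share.
This step takes one recursive call and $O(n)$ further time.
\end{proof}

For example, if $k=3$, we always hold a $1$-share and a $2$-share. In
each round we halve the $2$-share, keep its better half as the new
$1$-share, and merge the rest.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be the largest power of two with $a\le k$, and let $b=k-a$, so
that $0\le b<a$. Any whole $a$-share can be partitioned into $a$ whole
$1$-shares by $\log_2 a$ rounds of halving all current parts. Each round
takes $O(n+a)=O(n)$ time. After sorting the events, proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:split} with $s=\lfloor\log_2 n\rfloor+1$.
  Since $n/2^s<1$, the $a$-share $A$ and the $b$-share $B$ are whole.
\item Partition $A$ into $a$ whole $1$-shares, and output $b$ of them.
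\item The other $a-b$ of them form, together with $B$, a whole
  $a$-share. Partition it into $a$ whole $1$-shares, and output these.
\end{enumerate}
The output is a partition of $E$ into $b+a=k$ whole $1$-shares, and hence
gives a balanced $k$-coloring. Sorting and Step~1 take $O(n\log n)$ time.
So do Steps~2 and~3, because $a\le n$.
\end{proof}

The extension to hypergraphs in~\cite{AHLMS}, stated there with running
time $O(nm+kn\log k)$, also carries over. Here a coloring of the vertices
is balanced if the color counts in each hyperedge are within one of each
other.

\begin{corollary}
Let $H$ be a hypergraph with $n$ vertices and $m$ hyperedges. If the
hyperedges can be ordered so that those containing any given vertex are
consecutive, then a balanced $k$-coloring of $H$ can be computed in
$O(nm+n\log k)$ time.
\end{corollary}

\begin{proof}
The algorithm of Booth and Lueker~\cite{BL76} finds such an order in
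$O(nm)$ time. Color isolated vertices arbitrarily, and regard the others
as intervals with ends in $\{1,\dots,m\}$. Group equal intervals by radix
sort. As long as $k$ equal intervals remain, give them distinct colors
and discard them, which does not affect balance. This leaves
$n'\le\min\{n,km^2\}$ intervals, and Theorem~\ref{thm:main} colors them in
$O(n\log k+n\log m)$ time.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item If the events are given in sorted order, the algorithm
  of~\cite{AHLMS} takes $O(kn\log k)$ time, while our Step~1 still takes
  $O(n\log n)$. Can sorted input be handled in $O(n\log k)$ time by an
  equally simple method? When $k$ is a power of two, halving alone does
  this.
\item Lemma~\ref{lem:split} needs only a balanced starting partition that
  may have defects, and a halving step that creates no new ones. Which
  other totally unimodular hypergraphs have a relaxation in which both
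  can be computed in linear time?
\end{itemize}

\end{document}
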